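\documentclass[prx,amsmath,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Exact strong-disorder fixed point of $\ell$-bit couplings and the origin of the $1/f$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical Wegner-Wilson flows of the random-field Heisenberg chain suggest that the couplings $J$ among $\ell$-bits approach a $1/|J|$ distribution in the localized regime. We prove this law in the limit of large disorder $w$ followed by large range $r$. Each multi-spin coupling scales as $w^{-n}$, with $n$ given exactly by a dimer-packing rule. The histogram of $\ln|J|$ is locally flat up to $O(r^{-1/2})$, and $-\ln|J|/\ln w$ is asymptotically normal with mean $17r/10$ and variance $9r/100$. For two-spin couplings in a random environment the mean is $5r/3$, not the Hartree value $2r$, and the variance is $2r/27$. These results are unconditional for the flow on any finite chain. They extend to arbitrarily long chains for any $\ell$-bits that approach the physical spins at large $w$. We also prove that the flow of a random matrix ends at Gaussian white noise.
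\end{abstract}

\maketitle

Strong disorder can prevent an interacting chain from thermalizing, a phenomenon known as many-body localization (MBL)~\cite{BAA}. The localized regime is described by a complete set of conserved pseudospins, or $\ell$-bits, each a dressed version of a physical spin~\cite{lbits}. Such operators have been constructed in arbitrarily long chains under an assumption limiting level attraction~\cite{Imbrie,DHH,Borgnia}, and without it for heavy-tailed weak bonds~\cite{Borgnia}. These constructions bound the interactions among $\ell$-bits from above. The actual size and statistics of the interactions, which control dephasing, have been studied mainly numerically.

Pekker, Clark, Oganesyan and Refael~\cite{PCOR} computed the interactions in Heisenberg chains of up to twelve sites. With increasing range $r$, their distributions drift towards a $1/f$ law at strong disorder $w$ and towards a flat, possibly Gaussian, law at weak disorder. Truncated flows also give power laws~\cite{Thomson}. Varma \emph{et al.}~\cite{Varma} found log-normal two-spin couplings and argued from Hartree shifts that their typical size is $w^{-2r}$. The broad distributions have been linked heuristically to the locator expansion~\cite{Ros} and to exponential decay~\cite{Villalonga}. The closest analytic work is by Kim and Kim~\cite{Kim}. Expanding in the transverse exchange, they found that the lowest order of the two-spin coupling is controlled by the antiparallel pairs between the two spins. They solved the polarized case, mapped the fully paired case to an Ising chain of half the length, and fitted a decay exponent of about $1.55$ for it.

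Here we determine the strong-disorder asymptotics of the multi-spin couplings of the Heisenberg chain and derive their limiting distribution. The rule we obtain for two-spin couplings is the $1/w$ counterpart of the pair counting of Ref.~\cite{Kim}. The multi-spin rule, the limit laws with their constants, and the control of the exact flow are, to our knowledge, new. We always take $w\to\infty$ before $r\to\infty$.

\paragraph*{Methods:}
Split $H(\beta)$ into its diagonal part $H_0$ and off-diagonal part $V$ in the $\sigma^z$ basis. The Wegner-Wilson flow (WWF)~\cite{Wegner} is
\be
\eta=[H_0,V],\qquad \frac{dH}{d\beta}=[\eta,H],\qquad \frac{dU}{d\beta}=-U\eta,
\label{eq:flow}
\ee
with $U(0)=1$, so that $H(\beta)=U^\dagger HU$. Any unitary $U$ that diagonalizes $H$ defines $\ell$-bits $\tau^\alpha_i=U\sigma^\alpha_iU^\dagger$ and energies $E(s)=\langle s|U^\dagger HU|s\rangle$, where $s\in\{\pm1\}^L$. Then
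\be
H=\sum_AJ_A\prod_{i\in A}\tau^z_i,\qquad J_A=2^{-L}\sum_sE(s)\chi_A(s),
\ee
with $\chi_A(s)=\prod_{i\in A}s_i$.

Fix a window of $r\ge3$ consecutive sites and number them $I=\{1,\dots,r\}$. The chain may continue on both sides. We study two ensembles. The first, that of Ref.~\cite{PCOR}, consists of the $J_A$ with $A$ uniform among the subsets of $I$ containing $1$ and $r$. The second, that of Ref.~\cite{Varma}, consists of
\be
K(s)=\tfrac14\sum_{s_1,s_r=\pm1}s_1s_r\,E(s),
\ee
with all other spins uniformly random.

Our results hold in either of two settings.

(a) The length $L$ is fixed and $U$ is the end point of the WWF. Convergence of the flow is proved, not assumed.

(b) The length $L=L(w)$ is arbitrary, and $U$ is any diagonalizing unitary such that, for each fixed $i$ and $\alpha=x,z$,
\be
\|\tau_i^\alpha-\sigma_i^\alpha\|\to0\quad\text{in probability as }w\to\infty .
\label{eq:overlap}
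\ee
Setting (b) allows the thermodynamic limit to be taken first. Condition~\eqref{eq:overlap} is an operator-norm form of the large-overlap criterion used in Ref.~\cite{PCOR}. Nothing is assumed about the tails of the $\ell$-bits.

\paragraph*{Model and analysis:}
With $\mathbf S_i=\boldsymbol\sigma_i/2$, the open chain is
\be
H=\sum_i\mathbf S_i\cdot\mathbf S_{i+1}+\sum_ih_iS^z_i,\qquad h_i=wu_i,
\ee
where the $u_i$ are independent and uniform on $[-1,1]$.

Consider the bonds inside $\{2,\dots,r-1\}$. For $J_A$, call such a bond \emph{active} if at least one of its ends lies in $A$. For $K(s)$, call it active if its spins are antiparallel. Let $\nu$ be the largest number of active bonds no two of which share a site, and set
\begin{align}
n(A)&=2r+|A|-6-2\nu(A),\label{eq:nA}\\
n(s)&=2r-4-\nu(s).\label{eq:ns}
\end{align}

\textbf{Theorem 1.} \emph{In setting (a) or (b), as $w\to\infty$,
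\be
w^{n(A)}J_A\to C_A(u),\qquad w^{n(s)}K(s)\to C_s(u)
\ee
in probability. The limits are rational functions of $u_1,\dots,u_r$, independent of $L$, of $U$ and of the spins outside $I$. None vanishes identically, except $C_A$ for $A=I$.}

The exception is a sum rule. For $L=r$ the flow commutes with $\prod_i\sigma^z_i$, so $J_I=2^{-r}\mathrm{Tr}(H\prod_i\sigma^z_i)=0$.

The mechanism is as follows. A virtual spin exchange across a bond costs $w^{-2}$, whereas an Ising coupling costs $w^{-1}$. Ising couplings alone transmit nothing, because the spin between two of them is frozen. An antiparallel pair, however, is polarizable and passes the signal on. For even $r$ and $s_{2j}=-s_{2j+1}$ this gives
\be
K(s)\simeq\frac14\prod_{j=1}^{r/2-1}\frac{-s_{2j}}{2(h_{2j}-h_{2j+1})^3}.
\ee
The exponent per site is exactly $3/2$, close to the fit of Ref.~\cite{Kim}. The Hartree exponent $2$ applies to polarized environments and to $A=\{1,r\}$. Typical couplings lie between these cases.

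We now turn to the distributions. Let $J$ be drawn from either ensemble, together with the disorder. For a bin width $\kappa>0$, put $p_j=\mathrm{Prob}(j\kappa\le\ln|J|<(j+1)\kappa)$. A $1/|J|$ law means that neighboring bins carry equal weight.

\textbf{Theorem 2.} \emph{In setting (a) or (b) the following hold.}

\emph{(i) There is an absolute constant $c$ such that}
\be
\limsup_{w\to\infty}\sum_{j\in\mathbb Z}|p_{j+1}-p_j|\le c\left(\frac{\kappa}{\sqrt r}+e^{-r/c}\right).
\label{eq:flat}
\ee

\emph{(ii) As $w\to\infty$ and then $r\to\infty$, the variable
\be
\frac{1}{\sqrt{vr}}\left(-\frac{\ln|J|}{\ln w}-\gamma r\right)
\ee
tends in distribution to a standard Gaussian, where}
\be
(\gamma,v)=\begin{cases}(17/10,\;9/100)&\text{for }J_A,\\ (5/3,\;2/27)&\text{for }K(s).\end{cases}
\ee

A density $\propto|J|^{-\alpha}$ has $p_{j+1}/p_j=e^{\kappa(1-\alpha)}$. Use this relation to define a local exponent in each bin. By Eq.~\eqref{eq:flat} and Markov's inequality, it equals $1+O(r^{-1/2})$ on bins that hold all but an arbitrarily small fraction of the couplings. This is the $1/f$ law, with a rate of approach.

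Part (ii) is a log-normal law with explicit coefficients. The two ensembles have different decay exponents, and both are below $2$. At leading order in $\ln w$, the variance comes entirely from the fluctuating order $n$ of perturbation theory. At fixed $r$ and very large $w$, the histogram of $\ln|J|$ therefore splits into peaks at multiples of $\ln w$. Part (i) describes the flattening within these peaks.

For the ergodic fixed point we use the Gaussian orthogonal ensemble (GOE) as a model.

\textbf{Theorem 3.} \emph{Let $H$ be a $2^L\times2^L$ GOE matrix, normalized so that $2^{-L}\mathrm{Tr}H^2\to1$. The WWF converges almost surely to a diagonal matrix. For any fixed number of distinct nonempty sets $A$, the variables $2^{L/2}J_A$ converge jointly to independent standard Gaussians as $L\to\infty$.}

The limiting density is flat at small $J$, so $\alpha=0$. The reason is that the flow assigns the eigenvalues to the labels $s$ in a uniformly random order. All proofs are in the Supplement.

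\paragraph*{Summary and outlook:}
We have derived the $1/f$ fixed point of Ref.~\cite{PCOR} for the Heisenberg chain at asymptotically strong disorder, together with the exact order of the couplings and the constants of their log-normal law. The answer is the same for all constructions of $\ell$-bits that obey Eq.~\eqref{eq:overlap}.

Three questions remain open. First, we have not exchanged the limits. At fixed $w$ and $r\to\infty$ resonances must be controlled, so the formula $\xi^{-1}\simeq\gamma\ln w$ for the decay length is suggested by our results but not proved. Second, Eq.~\eqref{eq:overlap} is a hypothesis for infinite chains, and we do not prove that an MBL phase exists. Third, Theorem 3 concerns a random matrix. The weakly disordered chain and the scale-free regime reported in Ref.~\cite{PCOR} are not treated.

\section*{Supplement}

\paragraph*{1. The perturbation series:}
Give each bond $b=(b,b+1)$ its own couplings:
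\be
H=D+\sum_b\left[t_b(S^+_bS^-_{b+1}+\mathrm{h.c.})+\Delta_bS^z_bS^z_{b+1}\right].
\ee
Here $D=\sum_ih_iS^z_i$, and the physical values are $t_b=1/2$, $\Delta_b=1$. Almost surely the $h_i$ are rationally independent. The eigenvalue emerging from $|s\rangle$ then has a Taylor series $\sum_\mu c_\mu(s;h)\,\mu$ over monomials $\mu$ in the $t_b$ and $\Delta_b$. Each $c_\mu$ is rational in $h$ and homogeneous of degree $1-|\mu|$, where $|\mu|$ is the total degree. It therefore scales as $w^{1-|\mu|}$. We need five facts.

(P1) Call $S^\pm_bS^\mp_{b+1}$ and $S^z_bS^z_{b+1}$ \emph{letters}. A nested commutator $X$ of letters satisfies $[D,X]=(\mathbf m\cdot\mathbf h)X$ for an integer vector $\mathbf m$. If $\mathbf m=0$, then $X$ is diagonal. Otherwise $X$ is removed from $H$ by a rotation with generator $-X/(\mathbf m\cdot\mathbf h)$, which produces only longer commutators.

Proceeding order by order gives an anti-Hermitian series $\Omega$ of nested commutators such that $e^{-\Omega}He^{\Omega}$ is diagonal. By the Jacobi identity, each $c_\mu$ with $|\mu|\ge1$ is then a combination of diagonal operators $[X_1,[X_2,\dots,X_{|\mu|}]]$ built from the letters of $\mu$, with coefficients independent of $s$.

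Hence, if $c_\mu\ne0$, the bonds of $\mu$ form an interval, its \emph{support}, and $c_\mu$ depends only on the fields and spins there. Each $t_b$ has an even power, since $\mathbf m=0$ requires equally many left and right hops.

A bond of the support without a factor $t_b$ is a \emph{cut}. A cut is \emph{simple} if $\Delta_b$ has power one. The cuts divide the support into \emph{blocks}.

(P2) We have $c_\mu(s)=0$ if $s$ is fully polarized on a block lying between two cuts. Such a block is frozen, so the energy is a sum of a left and a right part, and no monomial involves both cuts. In particular, a block between two cuts has at least two sites.

(P3) At a simple cut $b$, first-order perturbation theory in $\Delta_b$ and the Hellmann-Feynman theorem give
\be
c_\mu=\frac{\partial c_{\mu_L}}{\partial h_b}\,\frac{\partial c_{\mu_R}}{\partial h_{b+1}} .
\label{eq:factor}
\ee
Here $\mu_L$ and $\mu_R$ are the parts of $\mu$ on the two sides, and a lone site has $c=h_is_i/2$.

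(P4) Add $x$ to all fields on one side of a bond $b$, and let $|\mu|\ge1$. If $t_b$ is absent from $\mu$, the magnetization of that side is conserved and $c_\mu$ is unchanged. If $t_b$ is present, $c_\mu\to0$ as $x\to\infty$. Indeed, every Rayleigh-Schr\"odinger term then has an intermediate state in which that magnetization differs from its value in $s$. The corresponding denominator grows with $x$, and all others grow or stay fixed.

(P5) An isolated block with no $\Delta$'s is a free-fermion chain with energy $\sum_a\varepsilon_as_a/2$. Here $\varepsilon_a$ is the one-particle level near $h_a$, and $\sum_a\varepsilon_a=\sum_ah_a$. Let $a$ and $e$ be the two ends of the block. The continued fraction for $\varepsilon_a$ shows that its coefficient of $\prod_bt_b^2$ is
\be
f_a=\frac1{h_a-h_e}\prod_{i\ne a,e}\frac1{(h_a-h_i)^2}.
\ee
Since $\partial f_a/\partial h_e=\prod_{i\ne a}(h_a-h_i)^{-2}$, neither first derivative of $f_a$ in the end fields vanishes identically, and nor does the mixed derivative. For two sites $a,a+1$, the $t_a^2$ coefficient of the energy is $\zeta/\delta$, where
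\be
\zeta=(s_a-s_{a+1})/2,\qquad\delta=h_a-h_{a+1}.
\ee

\paragraph*{2. No lower order contributes:}
Consider first $K(s)$. A contributing monomial has $I$ in its support. By (P2), each block between two cuts in $I$ contains an active bond, so $I$ has at most $\nu+1$ cuts. A cut has degree at least one and any other bond at least two. Therefore
\be
|\mu|\ge2(r-1)-(\nu+1)=n(s)+1 .
\ee
Equality requires support $I$, exactly $\nu+1$ cuts, all simple, and exactly $t_b^2$ on the other bonds.

For $J_A$, call the sites of $A$ \emph{marked}. Suppose that $c_\mu$ has a nonzero $\chi_A$ component. Let $k$ be the total $\Delta$-degree of $\mu$, and let $z$ be the number of blocks with no marked site. We claim that
\be
k\ge|A|-1+2z .
\label{eq:key}
\ee

The proof counts Majorana operators, as in studies of operator growth~\cite{RSS}, but block by block. Under the Jordan-Wigner map, $S^z_i$ is proportional to the product of the two Majoranas on site $i$. A hopping letter is a combination of products of one Majorana from each end of its bond. Two even Majorana monomials commute unless they share an odd number of factors, in which case their commutator is twice their product.

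Expand a nested commutator from (P1) into Majorana monomials, and follow one nonzero term from the innermost letter outwards. Let $N_B$ be half the number of Majoranas in block $B$.

A hopping letter moves one Majorana inside a block and changes no $N_B$. An Ising letter must share one or three factors with the current monomial. One of its sites then holds exactly one Majorana before and after, while the other changes between zero and two. So exactly one $N_B$ changes, by $\pm1$.

The innermost letter creates a total count of $1$ if it is a hop, and $2$ if it is an Ising letter. Starting from all $N_B=0$, the total number of unit changes is thus $k+1$.

Each site of a letter is occupied just before or just after that letter acts, so every block is occupied at some stage. A term contributing to $\chi_A$ ends with $N_B=|A\cap B|$. A marked block therefore needs at least $|A\cap B|$ changes, and an unmarked block at least two. This proves Eq.~\eqref{eq:key}.

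Now let the support have $\ell\ge r$ sites and $q$ marked blocks. Apart from those containing $1$ or $r$, every marked block has at least two sites by (P2), and so contains an active bond. Hence $q\le\nu+2$. There are $\ell-q-z$ bonds carrying a factor $t_b$, so
\begin{align}
|\mu|&\ge k+2(\ell-q-z)\nonumber\\
&\ge2\ell+|A|-1-2q\ \ge\ n(A)+1 .
\end{align}
Equality requires support $I$, exactly $t_b^2$ on each uncut bond, $q=\nu+2$, and equality in Eq.~\eqref{eq:key}.

In either ensemble, call $\mu$ \emph{optimal} if it contributes and $|\mu|=n+1$. Define $C_A$ and $C_s$ as the sums of the optimal contributions at the physical couplings and $h=u$.

\paragraph*{3. The optimal terms do not cancel:}
Suppose that the sum of the optimal terms vanishes identically. By the limit in (P4), the terms with a given bond cut and those with it uncut must then vanish separately. Repeating this for each bond shows that the sum vanishes for each set of cuts. It suffices to find one set of cuts with a nonzero sum.

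We use the \emph{greedy} partition. Its first block is $\{1\}$. Starting from site $2$, close each block as soon as it contains an active bond. The remainder, which includes $r$, is the last block. Choosing the leftmost available bond gives a largest disjoint family on a path, so there are $\nu+2$ blocks.

For $K(s)$, the greedy cuts determine one optimal monomial. Each middle block is polarized except for its last site $a$, so by (P5) its energy coefficient is $s_af_a$. The last block enters through its coefficient of $s_r$, which is $f_r/2$, or $h_r/2$ for a lone site. By (P3) and (P5), the product of the derivatives is nonzero. Thus $C_s\not\equiv0$.

For $J_A$, each greedy block is of one of three types:
\begin{itemize}
\item a lone marked site, only at an end of the interval;
\item a \emph{good} block, with at least two sites, of which exactly one, an end site, is marked;
\item a \emph{full pair}, consisting of two marked sites.
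\end{itemize}
If $A\ne I$, there is a good block.

For any interval partitioned into blocks of these types, with marked set $A$, define $F$ as follows. Sum the $\chi_A$ components of $c_\mu$ over all $\mu$ that have $t_b^2$ on every bond inside a block, no $t_b$ on the cuts, and $\Delta$-degree $|A|-1$. For a lone site put $F=h_i/2$. For the greedy partition, $F$ is the required sum up to a power of $t_b=1/2$.

We show that $F\not\equiv0$ whenever there is a good block, by induction on the number of full pairs. If there is no full pair, the $\Delta$-degree equals the number of cuts. All cuts are then simple, and (P3) and (P5) give $F\not\equiv0$.

Otherwise take a full pair $(a,a+1)$. Let $H_L$ and $H_R$ be the Hamiltonians of the parts to its left and right, joined to it by $\Delta_L$ and $\Delta_R$. The $t_a^2$ coefficient of the energy vanishes for $\zeta=0$. For $\zeta=\pm1$, define
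\begin{align}
X&=\Delta_LS^z_{a-1}-\Delta_RS^z_{a+2},\nonumber\\
H_\zeta&=H_L+H_R+\zeta X/2 .
\end{align}
Let $\psi$ be the eigenvector of $H_\zeta$ labeled by the remaining spins, with eigenvalue $e_\psi$. Second-order perturbation theory gives the $t_a^2$ coefficient as
\begin{align}
&\langle\psi|\,[\zeta\delta+\zeta X-(H_\zeta-e_\psi)]^{-1}|\psi\rangle\nonumber\\
&\qquad=\frac\zeta\delta-\frac{\zeta\langle X\rangle}{\delta^2}+\frac{\zeta\langle X^2\rangle}{\delta^3}+O(\delta^{-4}).
\label{eq:fast}
\end{align}
This is a Neumann series in $1/\delta$. It is uniform for small values of the other couplings, so it holds for each of their Taylor coefficients.

The state $\psi$ is a product of left and right states. The first term of Eq.~\eqref{eq:fast} that involves both $\Delta_L$ and $\Delta_R$ is therefore
\be
-\frac{2\zeta\Delta_L\Delta_R}{\delta^3}\,
E_L'\big(h_{a-1}+\tfrac{\zeta\Delta_L}2\big)\,
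E_R'\big(h_{a+2}-\tfrac{\zeta\Delta_R}2\big).
\ee
Here $E_L$ and $E_R$ are the energies of the two parts, and primes denote derivatives in the field next to the pair.

We need the coefficient of $s_as_{a+1}$. It arises only from even powers of $\zeta$, which equal $(1-s_as_{a+1})/2$. So the shifted arguments must be expanded to an odd order. By Eq.~\eqref{eq:key}, the two parts already use $\Delta$-degree at least $|A|-4$, and the prefactor uses two more. The order must therefore be one, and both parts must have minimal $\Delta$-degree. Hence
\be
F=\frac{F_L''F_R'-F_L'F_R''}{2\delta^3}+O(\delta^{-4}).
\label{eq:rec}
\ee
If the left part is empty, the same count applied to the $\delta^{-2}$ term of Eq.~\eqref{eq:fast} gives
\be
F=\frac{F_R''}{4\delta^2}+O(\delta^{-3}).
\label{eq:recend}
\ee

Suppose a part contains a good block. Its $F$ is nonzero by induction. Its block next to the pair has at least two sites, so by (P4) this $F$ tends to zero as the adjacent field grows. A nonzero rational function that vanishes at infinity has nonzero derivatives of all orders. Thus $F'$ and $F''$ are nonzero for such a part.

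It remains to choose the pair. If the leftmost block with at least two sites is a full pair, choose it. The right part then contains a good block. The left part is either empty or a lone site, for which $F_L'=1/2$ and $F_L''=0$. Equation~\eqref{eq:recend} or~\eqref{eq:rec} gives $F\not\equiv0$. The same argument applies at the right end.

In the remaining case, any full pair has good blocks on both sides. The two terms in Eq.~\eqref{eq:rec} are then nonzero, and they are homogeneous of different degrees in the left fields. They cannot cancel. This completes the induction, so $C_A\not\equiv0$ for $A\ne I$.

\paragraph*{4. From the series to the exact couplings:}
We first show that setting (a) is a case of setting (b). Let $d_x$ be the diagonal entries of $H(\beta)$, and let $\lambda=\|V\|_F$ be the Frobenius norm of $V$. Equation~\eqref{eq:flow} gives
\be
\frac{dd_x}{d\beta}=2\sum_y(d_x-d_y)|V_{xy}|^2,\qquad
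\frac{d\lambda^2}{d\beta}=-2\|\eta\|_F^2 .
\ee
Let $g$ be the smallest initial gap between the $d_x$. At fixed $L$, $g$ almost surely grows in proportion to $w$, while $\lambda(0)$ is constant. So we may assume $\lambda(0)<g/2$.

As long as all gaps exceed $g/2$,
\be
\left|\frac{dd_x}{d\beta}\right|\le\frac2g\|\eta\|_F^2=-\frac1g\frac{d\lambda^2}{d\beta}.
\ee
Each $d_x$ thus moves by less than $g/4$, and the gaps exceed $g/2$ for all $\beta$. It follows that $\|\eta\|_F\ge g\lambda/2$. Hence $\lambda$ decays exponentially and $\|\eta\|_F\le-(2/g)\,d\lambda/d\beta$. The flow converges, with $\|U-1\|\le2\lambda(0)/g\to0$, which implies Eq.~\eqref{eq:overlap}.

Now assume Eq.~\eqref{eq:overlap} and put $m=n+1$. Let $\Lambda$ consist of the sites within distance $2m+2$ of site $1$. Take the generator $\Omega$ of (P1) and the energy series $G(s)$ for the chain $\Lambda$, both truncated at degree $m$. Then $\Omega=O(1/w)$, and
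\be
e^{-\Omega}He^{\Omega}=G+H_{\rm far}+O(w^{-m})
\ee
in operator norm, with constants depending only on $m$ and the $u_i$ in $\Lambda$. The operator $H_{\rm far}$ contains the terms outside $\Lambda$, which commute with $\Omega$, and the at most two boundary bonds, dressed to order $m$. It acts trivially within distance $m$ of site $1$.

Given $s$, let $s'$ be $s$ with $s_1$ reversed. Let $P$ project onto the values of $s$ within distance $m$ of site $1$, and set $O_s=\sigma^x_1P$. Every term of $G$ spans at most $m+1$ sites, so
\be
[e^{-\Omega}He^{\Omega},O_s]=[G(s')-G(s)]\,O_s+O(w^{-m}).
\ee
Take the matrix element between the exact eigenvectors $\phi_s=e^{-\Omega}U|s\rangle$ and $\phi_{s'}$:
\be
\big[E(s')-E(s)-G(s')+G(s)\big]\langle\phi_{s'}|O_s|\phi_s\rangle=O(w^{-m}).
\ee
The operator $O_s$ is a product of a fixed number of one-site factors, and $\|U^\dagger\sigma^\alpha_iU-\sigma^\alpha_i\|=\|\tau^\alpha_i-\sigma^\alpha_i\|$. Therefore $\langle\phi_{s'}|O_s|\phi_s\rangle\to\langle s'|O_s|s\rangle=1$ in probability, uniformly in $s$.

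With probability tending to one, the exact differences $E(s')-E(s)$ thus agree with those of $G$ up to $O(w^{-n-1})$, for all $s$. Both $J_A$ and $K(s)$ are signed averages of these differences. Together with parts 2 and 3, this proves Theorem 1.

\paragraph*{5. Proof of Theorem 2(i):}
We first find local patterns that force an explicit factor in $C$.

For $J_A$, write $1$ for a marked site and $0$ otherwise. Suppose ten consecutive sites in $\{2,\dots,r-1\}$ read $0011001100$, and number them $1$ to $10$ for this argument. Bonds of type $00$ are inactive. So every largest disjoint family of active bonds contains $(2,3)$, $(4,5)$, $(6,7)$ and $(8,9)$.

An optimal monomial has $\nu$ marked blocks besides the two end blocks. Any choice of one active bond from each of them is a largest family. The four bonds above therefore lie in four different blocks, and each is the only active bond of its block. In particular, $\{4,5\}$ is a block, and it and its two neighbors each contain exactly one marked site.

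Equality in Eq.~\eqref{eq:key} means that each of these three blocks changes its $N_B$ only once. After the first use of a cut between two of them, both have been occupied. A second use would change one of them again. So both cuts around $\{4,5\}$ are simple, and for the same reason there is no Ising letter inside this block.

For $K(s)$, the pattern $\uparrow\uparrow\downarrow\downarrow\uparrow\uparrow\downarrow\downarrow$ has three isolated active bonds. The same reasoning makes the middle one a block, and all cuts are simple by part 2.

In both cases, Eq.~\eqref{eq:factor} shows that every optimal term depends on the two fields of this block only through $\partial_{h_a}\partial_{h_{a+1}}(\zeta/\delta)=-2\zeta/\delta^3$.

Divide $\{2,\dots,r-1\}$ into $\lfloor(r-2)/10\rfloor$ disjoint stretches of ten sites, and let $M$ of them begin with the pattern. Conditional on $A$ or $s$, and for $M\ge1$,
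\be
\ln|C|=-3\sum_{i=1}^M\ln(|\delta_i|/2)+Y .
\ee
Here the $\delta_i$ are independent differences of two uniform variables. The variable $Y$ is independent of them, and it is almost surely finite by Theorem 1.

The variable $|\delta_i|/2$ has density $2(1-x)$ on $(0,1)$, so its moment of order $y$ is $(1+y)^{-1}(1+y/2)^{-1}$. Hence $-\ln(|\delta_i|/2)$ is distributed as a sum of two independent exponential variables with means $1$ and $1/2$. It follows that $\ln|C|$ is distributed as $3\Gamma_M$ plus an independent variable, where $\Gamma_M$ has density $x^{M-1}e^{-x}/(M-1)!$.

This density is unimodal, and by Stirling's bound its maximum is at most $M^{-1/2}$. Convolution does not increase total variation. The density $\rho$ of $\ln|C|$ therefore has total variation at most $2/(3\sqrt M)$, and
\be
\int|\rho(x+\kappa)-\rho(x)|\,dx\le\frac{2\kappa}{3\sqrt M}.
\ee
This bounds the sum in Eq.~\eqref{eq:flat} for the variable $\ln|C|-n\ln w$, at every $w$.

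By Theorem 1, that variable differs from $\ln|J|$ by a quantity tending to zero in probability. Since $\rho$ has bounded variation, the probability of lying within $\epsilon$ of a bin edge is $O(\epsilon)$, uniformly in $w$. The two histograms therefore agree in the limit.

Finally, average over $A$ or $s$. The number $M$ is binomial with success probability at least $2^{-10}$. It is at least $\max(1,r/c')$ except with probability $O(e^{-r/c'})$, for an absolute constant $c'$. On the exceptional event, which includes $A=I$, the sum is at most $2$. This proves Eq.~\eqref{eq:flat}.

\paragraph*{6. Proof of Theorem 2(ii):}
By Theorem 1, $-\ln|J|/\ln w\to n$ in probability, apart from the case $A=I$ of weight $2^{2-r}$. It remains to find the law of $n$.

The greedy scan reads independent fair bits, so its successive blocks are independent and identically distributed. Equations~\eqref{eq:nA} and~\eqref{eq:ns} give $n=2r-\sum y+O(1)$, where the sum runs over the completed blocks. For $J_A$, $y=2-|A\cap B|$. For $K(s)$, $y=1$.

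We use the renewal-reward central limit theorem~\cite{Asmussen}. If the block length $\ell$ and the reward $y$ have finite variances, the total reward in length $r$ is asymptotically normal. Its mean is $\theta r$, with $\theta=\langle y\rangle/\langle\ell\rangle$, and its variance is $r\langle(y-\theta\ell)^2\rangle/\langle\ell\rangle$.

For $J_A$, the blocks $11$ and $10$ each have probability $1/4$. The block $0\cdots01$ of length $\ell\ge2$ has probability $2^{-\ell}$. Thus
\be
\langle\ell\rangle=\tfrac52,\quad\langle\ell^2\rangle=\tfrac{15}2,\quad
\langle y\rangle=\langle y^2\rangle=\tfrac34,\quad\langle y\ell\rangle=2 .
\ee
This gives $\theta=3/10$ and $v=9/100$.

For $K(s)$, a block of length $\ell\ge2$ has probability $2^{1-\ell}$. Then $\langle\ell\rangle=3$ and $\langle\ell^2\rangle=11$, which gives $\theta=1/3$ and $v=2/27$. In both cases $\gamma=2-\theta$.

\paragraph*{7. Proof of Theorem 3:}
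Write $H=Q^T\mathcal EQ$, with $\mathcal E$ diagonal and $Q$ an independent Haar orthogonal matrix. Equation~\eqref{eq:flow} is the gradient ascent on the orthogonal group, started at $Q$, of the analytic function $\frac12\|H_0\|_F^2$. This structure and the instability used below are known from the continuous Jacobi method~\cite{Chu}. Every trajectory of an analytic gradient flow on a compact manifold converges to a critical point~\cite{Loj}.

At a critical point $\eta=0$, so $V_{xy}\ne0$ forces $d_x=d_y$. A rotation by an angle $\varphi$ in the $(x,y)$ plane then raises $\frac12\|H_0\|_F^2$ by $V_{xy}^2\sin^22\varphi$. Every nondiagonal critical point thus has a linearly unstable direction.

By the center-stable manifold theorem~\cite{Shub}, such a point has a neighborhood in which the trajectories that never leave lie on a submanifold of positive codimension. Countably many of these neighborhoods cover all nondiagonal critical points, and the flow maps are diffeomorphisms. The initial points attracted to them therefore form a null set, and $H(\infty)$ is almost surely diagonal.

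Permutations of the basis commute with the flow and preserve the GOE. Given the eigenvalues $e_x$, we thus have $E(s)=e_{\pi(s)}$ with $\pi$ a uniform random bijection.

Let $N=2^L$, and let $\bar e$ be the mean eigenvalue. For a fixed unit vector $(x_A)$ put $a_s=\sum_Ax_A\chi_A(s)$. These numbers are bounded, with $\sum_sa_s=0$ and $\sum_sa_s^2=N$. For such $a_s$, Hoeffding's theorem~\cite{Hoeffding} states that $\sum_sa_se_{\pi(s)}$ is asymptotically normal, with mean zero and variance $\frac N{N-1}\sum_x(e_x-\bar e)^2$, provided
\be
\frac{\max_x(e_x-\bar e)^2}{\sum_x(e_x-\bar e)^2}\to0 .
\ee
For the GOE, the numerator stays bounded and the denominator is $N(1+o(1))$, both in probability. Hence $\sqrt N\sum_Ax_AJ_A$ tends to a standard Gaussian. The Cram\'er-Wold theorem gives the joint convergence.

\end{document}
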